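\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{Rotation numbers of covariant Jacobi operators
\\
as averages over boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Ww}{{\cal W}}
\newcommand{\EE}{{\bf E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\imath}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\maketitle

\begin{abstract}
For a Jacobi operator with covariant operator entries, the rotation number of the Pr\"ufer phase is shown to equal the integrated density of states averaged over one Cauchy distributed boundary parameter. Combined with interlacing, this gives a short proof of the oscillation theorem of Gro\ss mann, Schulz-Baldes and Villegas-Blas. The proof uses no finite volume approximations and no high energy estimates, and it yields the optimal constant.
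\end{abstract}

\section{Overview}
\label{sec-main}

The eigenvalues of a scalar Jacobi matrix can be counted by following the winding of its Pr\"ufer phase as the energy increases. For ergodic coefficients, this identifies the integrated density of states (IDOS) with a rotation number \cite{PF}. If the coefficients are matrices, the phase becomes a unitary matrix and the counting is done by intersection theory of Lagrangian planes. This goes back to Bott \cite{Bot} and was carried out for Jacobi matrices by Schulz-Baldes \cite{SB}.

Gro\ss mann, Schulz-Baldes and Villegas-Blas \cite{GSV} extended the link between the IDOS and the rotation number to coefficients which are covariant operators on $\ell^2(\ZM^d)$. Their proof, the only one known to us, truncates the fibers to finite boxes and applies the intersection theory of \cite{SB}. The truncation is then removed by means of the ergodic theorem and a long analysis of the Pr\"ufer phase and its derivative at high energies. This note gives a direct proof which needs none of these steps.

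The framework is that of \cite{GSV}. Let $\Omega$ be a compact space with a continuous $\ZM^d$-action and an invariant probability measure $\PM$. The C$^*$-algebra $\Aa=C(\Omega)\rtimes\ZM^d$ consists of the covariant and local families $A=(A_\omega)_{\omega\in\Omega}$ of operators on $\ell^2(\ZM^d)$, and it carries the tracial state $\Tt(A)=\EE\,\langle 0|A_\omega|0\rangle$, see \cite{Bel}. Here $\omega$ contains the disorder of all layers and $\EE$ is the $\PM$-average. We are given coefficients subject to the following condition.

\medskip

\noindent {\bf Standing assumption:} $V_n=V_n^*\in\Aa$, and $T_n\in\Aa$ is invertible, with $T_1=\one$.

\medskip

\noindent The Jacobi operator $H_N$ on $N$ layers is the $N\times N$ matrix over $\Aa$ acting by
$$
(H_N\psi)_n\;=\;T_{n+1}\psi_{n+1}+V_n\psi_n+T_n^*\psi_{n-1}\;,
\qquad n=1,\ldots,N\;,\qquad \psi_0=\psi_{N+1}=0\;.
$$
With the tracial state $\Tt_N=\frac1N\Tr_N\otimes\Tt$, its IDOS is
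$$
\Nn_N(E)\;=\;\Tt_N\big(\chi(H_N\leq E)\big)\;.
$$
As in \cite{GSV}, the $(d+1)$-dimensional IDOS is $\Nn(E)=\lim_{N\to\infty}\Nn_N(E)$. For $E\in\RM$, apply the transfer operators to the Dirichlet initial condition:
\begin{equation}
\label{eq-transfer}
\binom{a_n}{\phi_n}\;=\;\Mm^E_n\cdots\Mm^E_1\binom{\one}{0}\;,
\qquad
\Mm_n^E\;=\;\begin{pmatrix}(E-V_n)T_n^{-1}&-T_n^*\\ T_n^{-1}&0\end{pmatrix}\;.
\end{equation}
The Pr\"ufer phase, its velocity and the rotation number are then
$$
U^E_N=(a_N-\ii\phi_N)(a_N+\ii\phi_N)^{-1}\;,
\quad
S^E_N=\frac{1}{\ii N}\,(U^E_N)^*\partial_EU^E_N\;,
\quad
\rho_N(E)=\frac1{2\pi}\int_{-\infty}^E\!de\;\Tt(S^e_N)\;.
$$
The next statement, also from \cite{GSV}, shows that these definitions make sense. It is reproved along the way.

\begin{proposi}
\label{prop-mono}
For all $E\in\RM$, $U_N^E$ is a well-defined unitary in $\Aa$ and $S^E_N\geq 0$. Moreover, $\int_\RM dE\;\Tt(S^E_N)=2\pi$.
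\end{proposi}

\begin{theo}
\label{theo-osci}
Under the standing assumption, one has for all $N\geq 1$ and $E\in\RM$
\begin{equation}
\label{eq-MainEst}
\left|\,\Nn_N(E)\,-\,\frac1{2\pi}\int_{-\infty}^Ede\;\Tt(S^e_N)\,\right|\;\leq\;\frac{1}{2N}\;.
\end{equation}
In particular, if the layers $(T_n,V_n)$ are i.i.d., then $\Nn(E)=\lim_{N\to\infty}\rho_N(E)$, uniformly in $E$.
\end{theo}

This contains the main theorem of \cite{GSV}. There the bound is $C/N$ with an unspecified $C$, and uniform bounds are assumed on $T_n$, $T_n^{-1}$, $V_n$ and on their counterparts in finite volume. The constant $\frac12$ is optimal for every $N$, see Section~\ref{sec-Proof}.

The proof rests on an exact formula. Let $P$ be the projection onto the last layer, and let $\Nn_{N,t}$ be the IDOS of $H_N+tP$, so that $t\in\RM$ is a boundary condition. Then
\begin{equation}
\label{eq-average}
\rho_N(E)\;=\;\int_\RM\gamma(dt)\;\Nn_{N,t}(E)\;,
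\qquad
\gamma(dt)\;=\;\frac{dt}{\pi(1+t^2)}\;.
\end{equation}
Indeed, both sides turn out to have the density $-\frac1\pi\Imm\Tt_N\big((E-H_N+\ii P)^{-1}\big)$. For the left side this is an algebraic identity (Section~\ref{sec-Pruefer}), and for the right side it is the residue theorem (Section~\ref{sec-average}). Since $\Tt_N(P)=\frac1N$, a change of $t$ moves the IDOS by at most $\frac1N$ (Section~\ref{sec-prelim}), and the theorem follows.

The individual tools are not new. That a Cauchy average produces an imaginary potential is Lloyd's observation \cite{Llo}. The closest use of it is by Sadel and Schulz-Baldes \cite{SS}. For matrix fibers, they average the spectral measure of the first site over the unitary group of all boundary conditions, extending a scalar formula of Carmona (see \cite{CL}). Here only scalar boundary conditions are averaged, so that no Haar measure is needed, and the average is applied to the full trace. Formula \eqref{eq-URes} below exhibits $U^E_N$ as a Liv\v{s}ic characteristic function, or as a scattering matrix of Mahaux--Weidenm\"uller form. Formula \eqref{eq-SRes} is then the expression of Sokolov and Zelevinsky \cite{SZ} for the time delay matrix; see \cite{FS} for a review. In finite von Neumann algebras, Kostrykin, Makarov and Skripka \cite[Theorem~4.1]{KMS} used operator logarithms to relate the phase of a characteristic function to a relative index. Their hypotheses correspond to energies outside the spectrum of $H_N$. What is added here is the identity \eqref{eq-average} and the resulting proof of Theorem~\ref{theo-osci}. None of the results just mentioned is assumed below.

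\section{Preliminaries}
\label{sec-prelim}

\subsection{Covariant operators}

Let $\Aa$ act fiberwise on $L^2(\Omega,\PM)\otimes\ell^2(\ZM^d)$, and let $\Ww$ be the weak closure of its image. Then $\Tt$ is the vector state of $1\otimes|0\rangle$. It thus extends to a normal state on $\Ww$, which is tracial because multiplication is separately weakly continuous. Hence $\Tt_N$ is a normal tracial state on the von Neumann algebra $\Ww_N$ of $N\times N$ matrices over $\Ww$, and this algebra contains the spectral projections of $H_N+tP$. Nothing else about covariant operators enters the proof of \eqref{eq-MainEst}.

For projections $p,q\in\Ww_N$, let $p\vee q$ be the projection onto the closed span of their ranges. We need the standard inequality
\begin{equation}
\label{eq-join}
\Tt_N(p\vee q)\;\leq\;\Tt_N(p)+\Tt_N(q)\;.
\end{equation}
It holds because the partial isometry $v\in\Ww_N$ in the polar decomposition of $(\one-q)p$ satisfies $vv^*=p\vee q-q$ and $v^*v\leq p$.

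\subsection{Interlacing}

The following is the usual dimension count behind the min-max principle.

\begin{lemma}
\label{lem-minmax}
Let $A,B\in\Ww_N$ be selfadjoint and let $Q\in\Ww_N$ be a projection. Suppose that $\langle\psi|A\psi\rangle\leq\langle\psi|B\psi\rangle$ for all $\psi\in\ker Q$. Then, for all $E\in\RM$,
$$
\Tt_N\big(\chi(B\leq E)\big)\;\leq\;\Tt_N\big(\chi(A\leq E)\big)+\Tt_N(Q)\;.
$$
\end{lemma}

\noindent {\bf Proof.} A unit vector $\psi$ annihilated by the three projections $\chi(A\leq E)$, $Q$ and $\chi(B>E)$ would satisfy $E<\langle\psi|A\psi\rangle\leq\langle\psi|B\psi\rangle\leq E$. As this is impossible, $\chi(A\leq E)\vee Q\vee\chi(B>E)=\one$. Now apply \eqref{eq-join} twice. \hfill $\Box$

\medskip

For $s\leq t$, we apply the lemma to $A=H_N+sP$, $B=H_N+tP$, $Q=0$, and then to $A=H_N+tP$, $B=H_N+sP$, $Q=P$. This gives
\begin{equation}
\label{eq-interlace}
0\;\leq\;\Nn_{N,s}(E)-\Nn_{N,t}(E)\;\leq\;\frac1N\;,\qquad s\leq t\;.
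\end{equation}

\section{Analysis of Pr\"ufer phases}
\label{sec-Pruefer}

Represent $\Aa$ faithfully on a Hilbert space $\Hh$. Let $J:\Hh\to\Hh^N$ be the inclusion of the last layer, so that $J^*J=\one$ and $JJ^*=P$. The central object is the resolvent
$$
R^z\;=\;(z-H_N+\ii P)^{-1}\;.
$$
Whenever it exists, its entries lie in $\Aa$, because unital C$^*$-algebras are closed under inversion.

\subsection{Pr\"ufer phases and resolvents}

\begin{lemma}
\label{lem-resolvent}
For $E\in\RM$, the operators $K=E-H_N+\ii P$ and $c=a_N+\ii\phi_N$ are invertible, and
\begin{equation}
\label{eq-URes}
U^E_N\;=\;\one-2\ii\,J^*R^EJ\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} Suppose that $K\psi\to0$ along a sequence of unit vectors $\psi\in\Hh^N$. Then $\|\psi_N\|^2=\Imm\langle\psi|K\psi\rangle\to0$. As $T_n^*$ is invertible, the rows $n=N,\ldots,2$ of $K\psi\to 0$ successively give $\psi_{N-1}\to0,\ldots,\psi_1\to0$, a contradiction. So $K$ is bounded below. The same argument applies to $K^*$, and hence $K$ is invertible.

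Written out with $\phi_0=0$, equation \eqref{eq-transfer} states that $\phi_1=\one$, that $a_n=T_{n+1}\phi_{n+1}$ for $n<N$, and that $a_n=(E-V_n)\phi_n-T_n^*\phi_{n-1}$. The column $\phi=(\phi_1,\ldots,\phi_N)^t$ therefore satisfies
$$
K\phi\;=\;Jc\;,\qquad\mbox{that is,}\qquad \phi\;=\;R^EJc\;.
$$
Let $g$ be the first entry of the column $R^EJ$. The first entry of the last equation reads $\one=gc$. Furthermore, the columns $R^EJ$ and $\phi g$ have the same first entry, and both are annihilated by the first $N-1$ rows of $K$. These rows determine a column recursively from its first entry, so $R^EJ=\phi g$. Applying $K$ gives $J=Jcg$. Thus $c^{-1}=g$, and
$$
U^E_N\;=\;(c-2\ii\phi_N)\,g\;=\;\one-2\ii\,J^*\phi g\;=\;\one-2\ii\,J^*R^EJ\;.
\eqno{\Box}
$$

\subsection{The phase velocity}

\begin{lemma}
\label{lem-velocity}
For $E\in\RM$, the operator $U^E_N$ is unitary, and
\begin{equation}
\label{eq-SRes}
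S^E_N\;=\;\frac2N\,(R^EJ)^*(R^EJ)\;\geq\;0\;,
\qquad
\Tt(S^E_N)\;=\;-2\,\Imm\Tt_N(R^E)\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} Write $R=R^E$ and $U=U^E_N$. From $K-K^*=2\ii P$ one gets
\begin{equation}
\label{eq-ResId}
R^*-R\;=\;2\ii\,R^*PR\;=\;2\ii\,RPR^*\;.
\end{equation}
Together with \eqref{eq-URes}, this shows
$$
U^*J^*R\;=\;J^*(R+2\ii\,R^*PR)\;=\;J^*R^*\;.
$$
Hence $U^*U=U^*-2\ii J^*R^*J=\one$. Likewise $UJ^*R^*=J^*R$, which gives $UU^*=\one$. Next, $\partial_ER=-R^2$, so that
$$
U^*\partial_EU\;=\;2\ii\,U^*J^*R^2J\;=\;2\ii\,J^*R^*RJ\;.
$$
This is the first formula. Finally, $\frac1N\Tt(J^*XJ)=\Tt_N(XP)$ for every $N\times N$ matrix $X$ over $\Aa$. By cyclicity and \eqref{eq-ResId},
$$
\Tt(S^E_N)\;=\;2\,\Tt_N(R^*RP)\;=\;2\,\Tt_N(RPR^*)\;=\;-2\,\Imm\Tt_N(R)\;.
\eqno{\Box}
$$

\section{Averaging over boundary conditions}
\label{sec-average}

Let $\nu_t$ be the probability measure with distribution function $\Nn_{N,t}$. By \eqref{eq-interlace}, $\Nn_{N,t}(E)$ is monotone, and thus measurable, in $t$. Therefore $\nu=\int\gamma(dt)\,\nu_t$ is a well-defined probability measure.

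\begin{proposi}
\label{prop-average}
One has $\nu(dE)=\frac1{2\pi}\,\Tt(S^E_N)\,dE$. In particular, \eqref{eq-average} holds for all $E\in\RM$.
\end{proposi}

\noindent {\bf Proof.} Fix $z$ with $\Imm z>0$. For complex $t$ with $\Imm t\leq0$, the imaginary part of $z-H_N-tP$ is at least $\Imm z$. This operator is thus invertible, and
$$
F(t)\;=\;\Tt_N\big((z-H_N-tP)^{-1}\big)
$$
is analytic and bounded by $(\Imm z)^{-1}$ on the closed lower half-plane. For real $t$, the spectral theorem gives $F(t)=\int\nu_t(d\lambda)\,(z-\lambda)^{-1}$. Closing the contour in the lower half-plane, where the only pole is $t=-\ii$, one finds
$$
\int\frac{\nu(d\lambda)}{z-\lambda}\;=\;\int_\RM\frac{F(t)\,dt}{\pi(1+t^2)}\;=\;F(-\ii)\;=\;\Tt_N(R^z)\;.
$$
By Lemma~\ref{lem-resolvent}, the right side is continuous up to the real axis. The functions $-\frac1\pi\Imm\Tt_N(R^{E+\ii\epsilon})$ of $E$ are the Poisson integrals of $\nu$. As $\epsilon\downarrow0$, they converge weakly to $\nu$ and locally uniformly to $-\frac1\pi\Imm\Tt_N(R^E)$. Hence the latter function is the density of $\nu$, and by \eqref{eq-SRes} it equals $\frac1{2\pi}\Tt(S^E_N)$. \hfill $\Box$

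\section{Proof of the main result}
\label{sec-Proof}

\noindent {\bf Proof} of Proposition~\ref{prop-mono}. The first claims are contained in Lemmas~\ref{lem-resolvent} and \ref{lem-velocity}. The integral identity is the statement $\nu(\RM)=1$. \hfill $\Box$

\medskip

\noindent {\bf Proof} of Theorem~\ref{theo-osci}. By \eqref{eq-average},
$$
\Nn_N(E)-\rho_N(E)\;=\;\int_\RM\gamma(dt)\,\big(\Nn_{N,0}(E)-\Nn_{N,t}(E)\big)\;.
$$
By \eqref{eq-interlace}, the integrand lies in $[0,\frac1N]$ for $t>0$ and in $[-\frac1N,0]$ for $t<0$. Each half-line has $\gamma$-measure $\frac12$, and \eqref{eq-MainEst} follows.

Consequently $\rho_N(E)$ has the same limit $\Nn(E)$ as $\Nn_N(E)$. For completeness, we check that this limit exists and is uniform for i.i.d.\ layers. Set $k_N=N\Nn_N(E)$. Deleting $T_{N+1}$ and $T_{N+1}^*$ from $H_{N+M}$ leaves the direct sum of $H_N$ and an operator distributed like $H_M$. It does not change the quadratic form on vectors vanishing on layer $N$. Lemma~\ref{lem-minmax}, used in both directions, thus gives $|k_{N+M}-k_N-k_M|\leq1$. So $k_N+1$ is subadditive and $k_N-1$ is superadditive. By Fekete's lemma, $\Nn(E)$ exists and $|\Nn(E)-\Nn_N(E)|\leq\frac1N$. Hence $|\Nn(E)-\rho_N(E)|\leq\frac3{2N}$ for all $E$. \hfill $\Box$

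\medskip

Finally, the constant in \eqref{eq-MainEst} cannot be improved. For $\Aa=\CM$, formula \eqref{eq-URes} shows that $U^E_N\to1$ as $E\to-\infty$, so that $U^E_N=\exp(2\pi\ii N\rho_N(E))$. If $E$ is an eigenvalue of $H_N$, then $a_N=0$ and $U^E_N=-1$. Hence $N\rho_N(E)\in\ZM+\frac12$ while $N\Nn_N(E)\in\ZM$, and equality holds in \eqref{eq-MainEst}.

\end{document}
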